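\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Semi-stability of embedded solitons in harmonic generation systems}
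\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two-component Schr\"odinger systems describing harmonic generation, we prove the semi-stability of isolated embedded solitons predicted by Yang, Malomed, and Kaup. Under a spectral assumption, radial perturbations which lower the power by $|\delta|$ leave a fixed neighborhood of the soliton by a time asymptotic to $1/(\Gamma|\delta|)$, in dimensions one and three. Localized perturbations which raise the power converge to the soliton at the rate $1/(\Gamma t)$, and the excess scatters. The convergence is proved in dimension three, where quadratic interactions are allowed, and on the line for nonlinearities of order at least seven. We verify the spectral assumption analytically for polynomial Hamiltonian systems in both dimensions.
\end{abstract}

\section{Introduction}

Solitary waves whose frequency lies in the continuous spectrum appear in models of optics and hydrodynamics; see the survey \cite{CMYK}. A wave with such a frequency normally has an oscillating tail. At isolated frequencies the tail may vanish, leaving an \emph{embedded soliton}. The name was introduced by Yang, Malomed, and Kaup \cite{YMK}, who found these solitons in a model of second harmonic generation. They argued, and observed numerically, that a linearly stable embedded soliton is \emph{semi-stable}. Every nearby state radiates and loses power. A state with too much power should therefore return to the soliton, while a state with too little should move away from it. In the present paper we prove this for a class of Schr\"odinger systems.

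We only consider radial perturbations (even ones on the line). The instability holds for all the nonlinearities in our class, which contains the model of \cite{YMK} under the non-resonance condition \eqref{nonres} below. The convergence for all times is proved in dimension three, and on the line when the nonlinearity vanishes to order seven. For quadratic and cubic nonlinearities on the line we obtain the relaxation law only on a long finite interval.

Let us review the earlier work. An energy argument similar to that of \cite{YMK} appears in \cite{Bur}. Semi-stability of fundamental embedded solitons is stated as a general conjecture in \cite[Section 4]{CMYK}. Pelinovsky and Yang \cite{PY} derived by formal asymptotic expansions a normal form of the type $\dot m=-\Gamma m^2$, and the same was done for the fifth-order KdV equation in \cite{TYP}. Embedded solitons which come in continuous families may behave differently \cite{PY2}, and two-dimensional examples were computed in \cite{Yang}. As far as we know, neither half of the prediction has been proved for these systems. The variational theory \cite{W,GSS} does not apply, since the Hessian of the action has negative essential spectrum. The theory of asymptotic stability \cite{BP,C} uses a family of solitons and a spectral gap around zero, and here there is neither. The mechanism resembles the radiation damping of internal modes \cite{SW}. In our case, however, the resonant mode has frequency zero and is not square integrable, and its amplitude is real and may have either sign.

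\medskip
The paper is arranged as follows. Section~\ref{s2} describes the model and the results. In Section~\ref{s3} we split the linearization into a scalar Schr\"odinger part, a localized part, and a term of rank one which carries the slow dynamics. In Section~\ref{s4} we invert the localized part by the Paley--Wiener theorem and construct the radiating mode which replaces the missing family of solitons. In Section~\ref{s5} we obtain dispersive estimates which tolerate a non-integrable phase. The use of Wiener's theorem and the treatment of the phase are in the spirit of Beceanu \cite{Be}. Section~\ref{s6} contains the modulation equations and the nonlinear estimates. The examples are constructed in the Appendix.

\section{Main results}\label{s2}

Let $n\in\{1,3\}$, $d\ne0$, and $q\in\R$. We consider
\begin{equation}\label{sys}
i\partial_tu+\Delta u+F_1(\Psi)=0,\qquad i\partial_tv+d\Delta v+qv+F_2(\Psi)=0,\qquad \Psi=(u,v),\quad x\in\R^n.
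\end{equation}
Here $F=(F_1,F_2)=O(|\Psi|^2)$ is a polynomial in $\Psi,\bar\Psi$ with real coefficients. We assume that for some integer $N\ge2$, with $K=\diag(1,N)$,
\begin{equation}\label{sym}
F(e^{i\theta K}\Psi)=e^{i\theta K}F(\Psi),\qquad \Im\big(K\bar\Psi\cdot F(\Psi)\big)=0.
\end{equation}
Then the power $Q(\Psi)=\br{K\Psi,\Psi}_{L^2}$ is conserved. We do not assume that \eqref{sys} is Hamiltonian. By \eqref{sym}, the quadratic part $F^{(2)}$ of $F$ vanishes unless $N=2$, when it is a multiple of $(\bar uv,u^2/2)$. We require that
\begin{equation}\label{nonres}
d\le 1/2\quad\text{and}\quad q>0\qquad\text{if }F^{(2)}\ne0 .
\end{equation}
Up to a scaling of $x$, the model of \cite{YMK} has $n=1$, $N=2$, and
\[
F_1=\bar uv+\gamma_1(|u|^2+2|v|^2)u,\qquad F_2=\tfrac12u^2+2\gamma_2(|v|^2+2|u|^2)v .
\]

All functions below are radial, and $r=|x|$. An \emph{embedded soliton} is a solution $e^{i\mu tK}\Phi$, where $\Phi\neq0$ is real and decays exponentially with its derivatives, $\mu>0$, and $k^2:=(q-N\mu)/d>0$; we take $k>0$. Thus
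\[
H_0\Phi=F(\Phi),\qquad H_0=-D\Delta+\diag(\mu,-dk^2),\qquad D=\diag(1,d).
\]
The linearization is $i\partial_tw=Lw$, where $Lw=H_0w-F'(\Phi)w=L_+\Re w+iL_-\Im w$ with real operators $L_\pm$. For $W=(w,\bar w)$ it reads $i\partial_tW=\Sigma\bL W$, with
\[
\bL=\frac12\begin{bmatrix}L_++L_-&L_+-L_-\\L_+-L_-&L_++L_-\end{bmatrix},\qquad \Sigma=\begin{bmatrix}I_2&0\\0&-I_2\end{bmatrix}.
\]
The gauge symmetry gives the null vector $\Theta=(K\Phi,-K\Phi)$. At infinity the components of a solution of $\Sigma\bL W=zW$ have the wave numbers
\[
\zeta_1^2=z-\mu,\qquad \zeta_2^2=k^2+z/d,\qquad \zeta_3^2=-z-\mu,\qquad \zeta_4^2=k^2-z/d.
\]
We choose $\Im\zeta_j>0$ for $\Im z>0$ and extend $\zeta_j$ to real $z$ by continuity. A smooth $\C^4$-valued function $W$ is \emph{$z$-outgoing} if there are constants $c_j$ such that $r^{(n-1)/2}W_j-c_je^{i\zeta_jr}$ and its derivative decay exponentially.

\begin{assumption}\label{ass}
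\begin{enumerate}
\item[(i)] For $\Im z\ge0$, $z\ne0$, the equation $\Sigma\bL W=zW$ has no nonzero $z$-outgoing solution.
\item[(ii)] If $W$ is $0$-outgoing, $\Sigma\bL W\in\C\Theta$, and $\br{W,\Sigma\Theta}=0$, then $W\in\C\Theta$.
\item[(iii)] The equation $L_+h+\beta K\Phi=0$ has no nonzero solution $(h,\beta)\in H^2\times\R$.
\end{enumerate}
\end{assumption}

By Lemma~\ref{mode} below, there is then a unique pair $(\Xi,\beta)$, $\beta\in\R$, such that $(\Xi,\bar\Xi)$ is $0$-outgoing and
\begin{equation}\label{Xi}
L\Xi=-\beta K\Phi,\qquad \br{\Xi,K\Phi}=\tfrac12 .
\end{equation}
Moreover, $\Xi_2\sim\rho\, r^{-(n-1)/2}e^{i\sgn(d)kr}$ with $\rho\ne0$. We set
\[
\Gamma=2N|d|\,k\,|\mathbb S^{n-1}|\,|\rho|^2>0,\qquad |\mathbb S^0|=2 .
\]

A solution close to the orbit $\{e^{i\theta K}\Phi\}$ can be written as
\begin{equation}\label{dec}
\Psi(t)=e^{i\theta(t)K}(\Phi+w(t)),\qquad \Im\br{w,K\Phi}=0,\qquad m(t):=2\br{w(t),K\Phi},
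\end{equation}
where $\nm w_{L^2}$ is its distance to the orbit. For initial data $\Psi_0$ we put $\delta=Q(\Psi_0)-Q(\Phi)$, and we use the norms $\nm w_{X_\pm}=\nm{\br x^{\pm4}w}_{H^2}$.

\begin{theorem}[One-sided instability]\label{thA}
Let Assumption~\ref{ass} hold. There are $\ve_0,c>0$ such that the following is true whenever $0<\ve:=\nm{\Psi_0-\Phi}_{H^2}\le\ve_0$ and $|\delta|\ge\ve^{3/2}$.
\begin{enumerate}
\item[(a)] If $\delta<0$, the solution exists up to a time $T=(\Gamma|\delta|)^{-1}(1+O(|\delta|^{1/6}))$ at which
\[
\inf_\theta\nm{\Psi(T)-e^{i\theta K}\Phi}_{L^2}\ge c .
\]
\item[(b)] If $\delta>0$, the solution exists for $0\le t\le\delta^{-9/8}$, and there
\[
\nm{w(t)}_{H^2}\lesssim\delta^{1/2},\qquad m(t)=\frac{\delta}{1+\Gamma\delta t}+O(\delta^{7/6}).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[One-sided asymptotic stability]\label{thB}
Let Assumption~\ref{ass} hold, and suppose that $n=3$, or that $n=1$ and $F=O(|\Psi|^7)$. There is $\ve_0>0$ such that if $0<\ve:=\nm{\Psi_0-\Phi}_{X_+}\le\ve_0$ and $\delta\ge\ve^{3/2}$, then the solution exists for all $t\ge0$, with
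\[
\nm{w(t)}_{H^2}\lesssim\delta^{1/2},\qquad m(t)=\frac{\delta}{1+\Gamma\delta t}\big(1+O(\delta^{1/3})\big).
\]
There is $\Psi_+\in H^2$ with $Q(\Psi_+)=\delta$ such that, as $t\to+\infty$,
\begin{gather*}
\nm{\Psi(t)-e^{i\theta(t)K}\Phi-e^{-it(H_0-\mu K)}\Psi_+}_{H^2}\to0,\\
\nm{\Gamma t\,w(t)-\Xi}_{X_-}\to0,\qquad \theta(t)=\mu t+(\beta/\Gamma+o(1))\log t .
\end{gather*}
\end{theorem}

To state the examples, let $(n,N)=(3,2)$, or let $n=1$ and $N$ be even. Consider the Hamiltonian nonlinearity
\begin{equation}\label{ex}
F_1=\kappa\bar u^{N-1}v+f(|u|^2)u-\tfrac N2dg|u|^{N-2}|v|^2u,\qquad F_2=\tfrac{\kappa}{N}u^N-dg|u|^Nv .
\end{equation}

\begin{theorem}[Examples]\label{thC}
There are a polynomial $f=O(s^{N/2})$, which can be taken arbitrarily close to $f_0(s)=s^{N/2}-s^N$, and numbers $g>0$, $d_0\in(0,1/2]$ with the following property. For all but countably many $d\in(0,d_0)$ and all sufficiently small $\kappa>0$, there is $q>0$ such that \eqref{sys}, \eqref{ex} has an embedded soliton satisfying Assumption~\ref{ass}.
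\end{theorem}

\begin{remark}
Let $h\in X_+$ and $\Psi_0=\Phi+sh$ with small $s>0$. Theorem~\ref{thA}(a) applies if $\Re\br{h,K\Phi}<0$, and Theorem~\ref{thB} applies if $\Re\br{h,K\Phi}>0$. For $(n,N)=(3,2)$ and for $n=1$, $N\ge8$, the solitons of Theorem~\ref{thC} are thus, unconditionally, orbitally unstable, and yet they attract an open subset of $X_+$.
\end{remark}

\begin{remark}
Condition (i) is linear stability together with the absence of real eigenvalues and resonances. Condition (ii) excludes further degeneracy at $z=0$. Condition (iii) says that the soliton is isolated to first order. We have not verified Assumption~\ref{ass} for the numerically computed solitons of \cite{YMK,CMYK}. We also make no claim about the solution in Theorem~\ref{thA}(a) after the time $T$.
\end{remark}

\section{Linearization at an embedded soliton}\label{s3}

Expanding \eqref{sym} to first order gives $L_-K\Phi=0$ and $L_-^*K\Phi=0$. Hence $\bL\Theta=\bL^*\Theta=0$. Let $P$ be the orthogonal projection onto $\C K\Phi$. Then $\bP=P\oplus P$ projects onto the span of $\Theta$ and $\Sigma\Theta$. Conditions (i) and (ii) together say that, for $\Im z\ge0$, the problem
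\begin{equation}\label{A}
W\text{ is $z$-outgoing},\qquad \bP W=0,\qquad (\Sigma\bL-z)W\in\C\Theta
\end{equation}
has only the zero solution. Indeed, for $z\ne0$ the right-hand side $c\Theta$ is removed by adding $c\Theta/z$ to $W$, and any solution of $\Sigma\bL W=zW$ is orthogonal to $\Sigma\Theta$.

If $n=3$, put $V=0$. If $n=1$, fix an even function $0\le V\in C_0^\infty$, $V\ne0$. In both cases $-\Delta+V$ has no eigenvalues and no zero resonance. We define
\[
H=H_0+DV,\qquad S(t)=e^{-itH},\qquad \ell(w)=-\frac{\br{\Re w,L_+^*K\Phi}}{\nm{K\Phi}^2_{L^2}},\qquad \chi=\frac{K\Phi}{2\nm{K\Phi}^2_{L^2}},
\]
and the real-linear operator
\[
\cV w=i(F'(\Phi)+DV)w-i\ell(w)K\Phi-Pw .
\]
It is bounded from $X_-$ to $X_+$, and its values decay exponentially. Since $P(iLw)=-i\ell(w)K\Phi$,
\begin{equation}\label{split}
-iHw+\cV w=(1-P)(-iLw)-Pw .
\end{equation}
For $w$ as in \eqref{dec} one has $Pw=m\chi$. This is the term of rank one which we will treat as a source.

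We need two more spaces: $Z=H^2+W^{2,\infty}$, and $Y$ with the norm $\nm w_{H^2}+\nm{\br x^\sigma w}_{W^{2,1}}$, where $\sigma=1$ for $n=1$ and $\sigma=0$ for $n=3$. Then
\[
X_+\subset Y\subset H^2\subset Z\subset X_-\cap L^\infty .
\]
Multiplication by an element of $Z$ is bounded on $X_\pm$, $Y$, $H^2$, and $Z$. Also $H^2\cdot H^2\subset W^{2,1}$.

\section{Spectral theory}\label{s4}

\subsection{The reference operator}

\begin{lemma}\label{free}
(a) The group $S(t)$ is bounded on $H^2$, and
\[
\nm{S(t)}_{Y\to X_-}\lesssim\br t^{-3/2},\qquad \nm{S(t)}_{Y\to Z}\lesssim\br t^{-n/2}.
\]
For $t\ne0$ the operator $S(t):X_+\to X_-$ is compact.

(b) For $\psi\in X_+$ and $t\ge0$, the function $J(t)=\int_t^\infty S(s)\psi\,ds$ satisfies
\[
\nm{J(t)}_{X_-}\lesssim\br t^{-3/2}\nm\psi_{X_+},\qquad \nm{J(t)}_Z\lesssim\nm\psi_{X_+}.
\]
\end{lemma}

\begin{proof}
(a) The kernel of $S(t)$ is $O(|t|^{-3/2}\br x^\sigma\br y^\sigma)$. For $n=3$ this is explicit. For $n=1$ it is the estimate
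\[
\nm{\br x^{-1}e^{it(-\partial_x^2+V)}P_{ac}h}_{L^\infty}\lesssim|t|^{-3/2}\nm{\br xh}_{L^1},
\]
valid when $\br x^4V\in L^1$ and zero is not a resonance \cite[Theorem 3.1]{Sch}. In particular, $\br x^{-4}S(t)\br x^{-4}$ is Hilbert--Schmidt. Derivatives are included by commuting with $1-\Delta+V$. The bound into $Z$ holds for $e^{-itH_0}$, and it follows for $S$ from
\begin{equation}\label{duh0}
S(t)=e^{-itH_0}-i\int_0^te^{-i(t-s)H_0}DVS(s)\,ds .
\end{equation}

(b) Take a Schwartz function $\vartheta$ whose Fourier transform $\hat\vartheta$ has $\hat\vartheta(0)=1$ and compact support in $\{|E|<\min(\mu,|d|k^2)\}$. The function $\vartheta_1(s)=1_{s>0}-\int_{-\infty}^s\vartheta$ is bounded and rapidly decreasing, and
\[
J(t)=\int_\R\vartheta_1(s)S(t+s)\psi\,ds+\int_t^\infty S(s)\hat\vartheta(H)\psi\,ds .
\]
The first term is $O(\br t^{-3/2})$ in $X_-$ by (a). Away from the thresholds, the $j$th energy derivative of the generalized eigenfunctions of $H$ is $O(\br x^{j-(n-1)/2})$, so it belongs to $X_-$ for $j\le3$. Three integrations by parts give $\nm{S(s)\hat\vartheta(H)\psi}_{X_-}\lesssim\br s^{-3}$. This proves the first bound.

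For $n=3$ the second bound follows from (a). For $n=1$, by \eqref{duh0} it suffices to show that the kernel of $\int_0^te^{-isH_0}ds$ is bounded uniformly in $t$. Its entries are multiples of
\[
\int_0^{\sqrt t}e^{i\phi(s)}ds,\qquad \phi(s)=\alpha s^{-2}-Es^2,\qquad E\in\{\mu,-dk^2\},\quad \alpha\in\R .
\]
If $\alpha E\le0$, then $|\phi''|\ge2|E|$. If $\alpha E>0$, then $|\phi'|\ge2|E|$ for $s\ge1$, and $\phi'$ is monotone on each of two intervals. Van der Corput's lemma applies in both cases.
\end{proof}

\subsection{The resolvent kernel}

Put $\cK(t)=S(t)\cV$ and $\hat\cK(\lambda)=\int_0^\infty e^{-\lambda t}\cK(t)\,dt$, $\Re\lambda\ge0$. We complexify these operators on $X_-$ by passing from $w$ to $W=(w,\bar w)$. The function $\cK$ is weakly measurable with values in the separable space of compact operators. Hence it is Bochner integrable, and $\hat\cK(\lambda)$ is compact.

\begin{lemma}\label{fixed}
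Let $z=i\lambda$. The solutions of \eqref{A} are exactly the solutions $W\in X_-$ of $W=\hat\cK(\lambda)W$.
\end{lemma}

\begin{proof}
One has $\hat\cK(\lambda)=(\lambda+i\Sigma H)^{-1}\cV$, where the resolvent is a boundary value if $\Re\lambda=0$. Applied to an exponentially decaying function, this resolvent gives the unique $z$-outgoing solution of the scalar equations. By \eqref{split}, $W=\hat\cK(\lambda)W$ therefore means that $W$ is $z$-outgoing and
\[
\lambda W=(1-\bP)(-i\Sigma\bL)W-\bP W .
\]
Applying $\bP$ gives $(\lambda+1)\bP W=0$. Finally, $\bP\Sigma\bL W\in\C\Theta$ because $\bL^*\Theta=0$.
\end{proof}

\begin{lemma}\label{wiener}
Under Assumption~\ref{ass}, $(I-\cK*)^{-1}=I+\cR*$ with $\nm{\cR(t)}_{X_-\to X_-}\lesssim\br t^{-5/4}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fixed} and the Fredholm alternative, $I-\hat\cK(\lambda)$ is invertible for $\Re\lambda\ge0$. For a Bochner integrable operator-valued kernel, this condition implies that there is an integrable $\cR$ with $\cR=\cK+\cK*\cR=\cK+\cR*\cK$; see \cite{Gr} and \cite[Theorem 0.7]{Pr}.

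The decay follows by a weight argument (compare \cite{CDG}). Let $\omega(t)=(1+\epsilon t)^{5/4}$ and $y=\omega\cR$. Then
\[
(I-\cK*)y=\omega\cK+\int_0^t\cK(t-s)\Big(\frac{\omega(t)}{\omega(s)}-1\Big)y(s)\,ds .
\]
If $s\ge t/2$ or $\epsilon t\le1$, the bracket is $O(\min(1,\epsilon(t-s)))$. The remaining region contributes $O(t^{-3/2}(\epsilon t)^{5/4}\epsilon^{-1})\sup\nm y$, with $\epsilon t>1$. So the last operator has norm $O(\epsilon^{1/2})$ on $L^\infty(0,T)$, uniformly in $T$. For small $\epsilon$ it can be absorbed, and $y$ is bounded.
\end{proof}

\subsection{The radiating mode}

Let $\mathcal N(w)=F(\Phi+w)-F(\Phi)-F'(\Phi)w$, and let $\mathcal N^{(2)}$ be its quadratic part. The quadratic form
\[
\mathcal Q(w)=2\br{\Im\big(\ell(w)Kw-\mathcal N^{(2)}(w)\big),K\Phi}
\]
is bounded on $X_-$.

\begin{lemma}\label{mode}
Under Assumption~\ref{ass}, problem \eqref{Xi} has a unique outgoing solution. It satisfies $\beta=\ell(\Xi)$, $\rho\ne0$, and
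\begin{equation}\label{XiS}
\Xi=\int_0^\infty S(s)\psi\,ds\in Z,\quad\text{where }\psi:=\cV\Xi+\chi;\qquad\qquad \mathcal Q(\Xi)=-\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Set $\Xi=(I-\hat\cK(0))^{-1}\int_0^\infty S(s)\chi\,ds$. Then the first formula in \eqref{XiS} holds, $\Xi$ is outgoing, and $iH\Xi=\psi$. By \eqref{split}, $P\Xi=\chi$ and $(1-P)(-iL\Xi)=0$. This is \eqref{Xi} with $\beta=\ell(\Xi)$. The difference of two solutions solves \eqref{A} with $z=0$, so it vanishes. If $\rho=0$, then $(\Re\Xi,\beta)$ contradicts (iii).

The second order terms in the last identity of \eqref{sym} give
\[
-\Im\big(K\Phi\cdot\mathcal N^{(2)}(w)\big)=\Im\big(K\bar w\cdot F'(\Phi)w\big).
\]
We take $w=\Xi$ and substitute $F'(\Phi)\Xi=H_0\Xi+\beta K\Phi$. The terms with $\beta$ cancel, and
\[
\mathcal Q(\Xi)=2\int\Im(K\bar\Xi\cdot H_0\Xi)\,dx=-2\lim_{R\to\infty}\int_{r=R}\Im(KD\bar\Xi\cdot\partial_r\Xi)=-\Gamma.\qedhere
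\]
\end{proof}

\section{Dispersive estimates with a time-dependent phase}\label{s5}

For a real continuous function $b$ on $[0,T]$, put $S_b(t,s)=e^{-iK\int_s^tb}S(t-s)$. Call $\omega$ \emph{admissible} if it is a finite positive combination of functions $(t+t_0)^{-p}$ with $t_0\ge1$ and $0\le p\le5/4$. Splitting the integral at $t/2$ shows that, with an absolute constant,
\begin{equation}\label{conv}
\int_0^t\br{t-s}^{-5/4}\omega(s)\,ds\lesssim\omega(t).
\end{equation}

\begin{proposition}\label{disp}
The following estimates hold uniformly in $T$ and $b$.
\begin{enumerate}
\item[(a)] One has
\[
\Big\|S_b(t,0)h_0+\int_0^tS_b(t,s)h(s)\,ds\Big\|_{L^\infty H^2\cap L^2X_-}\lesssim\nm{h_0}_{H^2}+\nm h_{L^1H^2+L^2X_+}.
\]
\item[(b)] Let Assumption~\ref{ass} hold, let $\nm b_{L^\infty}$ be small, and let $\eta\in C([0,T],X_-)$ satisfy
\[
\eta(t)=\int_0^tS_b(t,s)\cV\eta(s)\,ds+h(t).
\]
Then $\nm\eta_{L^2X_-}\lesssim\nm h_{L^2X_-}$. If $\nm{h(t)}_{X_-}\le\omega(t)$ with $\omega$ admissible, then $\nm{\eta(t)}_{X_-}\lesssim\omega(t)$.
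\end{enumerate}
\end{proposition}

\begin{proof}
The phase is a constant unitary diagonal matrix at each time, so it does not affect the norms in (a). The function $\nm{\br x^{-4}S(t)\br x^{-4}}_{L^2\to L^2}$ is integrable. Thus (a) follows from the $TT^*$ argument and the inequalities of Young and Minkowski, after commuting with $1-\Delta+V$.

For (b), the bound $|e^{i\alpha}-1|\le2|\alpha|^{1/4}$ gives
\[
\nm{S_b(t,s)-S(t-s)}_{X_+\to X_-}\lesssim\nm b_{L^\infty}^{1/4}\br{t-s}^{-5/4}.
\]
We move this difference into $h$, apply $I+\cR*$, and absorb it, using Young's inequality or \eqref{conv}.
\end{proof}

\section{Proof of Theorems~\ref{thA} and~\ref{thB}}\label{s6}

System \eqref{sys} is locally well-posed in $H^2$. The solution and the decomposition \eqref{dec} can be continued as long as $\nm w_{H^2}$ is small. Initially $w$ is $O(\ve)$ in the norm which defines $\ve$. Conservation of $Q$ gives
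\begin{equation}\label{pow}
m(t)=\delta-\br{Kw(t),w(t)},\qquad\text{so}\quad m(0)=\delta+O(\ve^2).
\end{equation}
In both theorems, $|\delta|\lesssim\ve\le|\delta|^{2/3}$.

\subsection{Modulation equations}

With $b=\dot\theta-\mu$, the remainder satisfies
\[
\partial_tw=-iLw-ibK\Phi-ibKw+i\mathcal N(w).
\]
We pair this with $K\Phi$ and use \eqref{dec} and $L_-^*K\Phi=0$. The imaginary and real parts give
\begin{equation}\label{mod}
b=\ell(w)+O(\nm w_{X_-}^2),\qquad \dot m=\mathcal Q(w)+O(\nm w^3_{X_-}).
\end{equation}
Write $w=m\Xi+\eta$. By Lemma~\ref{mode},
\begin{equation}\label{ode}
\dot m=-\Gamma m^2+O\big(|m|\nm\eta_{X_-}+\nm\eta_{X_-}^2+\nm w_{X_-}^3\big).
\end{equation}

Next we remove the quadratic terms at infinity by a normal form \cite{Sh}. If $F^{(2)}=0$, put $B=0$. Otherwise let
\[
\Omega(\xi_1,\xi_2)=|\xi_1|^2+|\xi_2|^2-d|\xi_1+\xi_2|^2+q .
\]
We obtain $B(w)$ from $F^{(2)}(w)$ by inserting Fourier multipliers. In $w_1^2$ we insert $1/\Omega$, where $\xi_1,\xi_2$ are the frequencies of the factors. In $\bar w_1w_2$ we insert $-1/\Omega$, where $w_1$ and $w_2$ have the frequencies $\xi_1$ and $\xi_1+\xi_2$. Together with the gauge covariance of $B$, this gives
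\[
B'(w)[-i(H_0+bK)w]+iF^{(2)}(w)=-i(H_0+bK)B(w).
\]
By \eqref{nonres}, $\Omega-q$ is a nonnegative quadratic form and $q>0$. Hence $1/\Omega=\int_0^\infty e^{-s\Omega}ds$ is the Fourier transform of a mixture of Gaussian measures, which has finite moments of all orders. So $B$ is an average of products of translates, and it obeys the product estimates of Section~\ref{s3}.

Write the equation for $w$ as
\begin{equation}\label{weq}
\partial_tw=-i(H_0+bK)w+iF(w)+G,\qquad G=i\big(F(\Phi+w)-F(\Phi)-F(w)\big)-ibK\Phi .
\end{equation}
Each monomial in $G$ contains a factor $\Phi$. By \eqref{mod}, $G+iDVw=\cV w+m\chi+O(\nm w_{X_-}^2)$ in $X_+$. The function $\tilde w=w+B(w)$ therefore satisfies
\begin{equation}\label{duh}
\tilde w(t)=S_b(t,0)\tilde w(0)+\int_0^tS_b(t,s)\big(\cV w+m\chi+G_1+G_2\big)\,ds .
\end{equation}
Here $G_1$ is the sum of the quadratic error just mentioned and $iDVB(w)+B'(w)G$, while
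\[
G_2=i(F-F^{(2)})(w)+B'(w)[iF(w)].
\]
The product estimates give
\begin{equation}\label{nl}
\begin{gathered}
\nm{G_1}_{X_+}+\nm{B(w)}_{X_-}\lesssim\nm w_Z\nm w_{X_-},\qquad \nm{B(w)}_Z\lesssim\nm w_Z^2,\qquad \nm{B(w)}_{H^2}\lesssim\nm w_Z\nm w_{H^2},\\
\nm{G_2}_{H^2}\lesssim\nm w_Z^2\nm w_{H^2},\qquad\qquad \nm{G_2}_Y\lesssim\nm w_Z\nm w_{H^2}^2\quad\text{if }n=3 .
\end{gathered}
\end{equation}
If $B=0$, then $\nm{G_1}_{X_+}\lesssim\nm w_{X_-}^2$.

Finally, we derive an equation for $\eta$. We have $\cV w+m\chi=\cV\eta+m\psi$. Let $J$ be as in Lemma~\ref{free} for this $\psi$, so that $J(0)=\Xi$. Put $\tilde m(t)=e^{iK\int_0^tb}m(t)$. Integration by parts yields
\[
\int_0^tS_b(t,s)m(s)\psi\,ds=m(t)\Xi-\mathcal E(t),\qquad \mathcal E(t)=e^{-iK\int_0^tb}\Big(m(0)J(t)+\int_0^t\tilde m'(s)J(t-s)\,ds\Big).
\]
By \eqref{mod}, $|\tilde m'|\lesssim\nm w_{X_-}^2$. Subtracting $m\Xi$ from \eqref{duh}, we arrive at
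\begin{equation}\label{eta}
\eta=\int_0^tS_b(t,s)\cV\eta\,ds+h,\qquad h=S_b(t,0)\tilde w(0)-B(w)-\mathcal E+\int_0^tS_b(t,s)(G_1+G_2)\,ds .
\end{equation}

\subsection{Closing the estimates: finite times}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let
\[
A(t)=|\delta|+\Gamma\int_0^tm^2\,ds .
\]
All time norms below are taken over $(0,t)$. We choose $C_*$ large, then $A_*$ small, and then $\ve_0$ small. Implicit constants do not depend on these. Consider the maximal interval on which $\nm w_{H^2}\le A_*^{1/3}$ and
\begin{equation}\label{bootA}
\nm\eta_{L^2X_-}+\nm w_{L^\infty Z}\le C_*A(t)^{2/3},
\end{equation}
and on which, in addition, $A\le A_*$ if $\delta<0$, while $A\le3\delta$ and $t\le\delta^{-9/8}$ if $\delta>0$. On this interval $\nm w_{L^2X_-}\lesssim A^{1/2}$. Integrating \eqref{ode} and using \eqref{pow}, we get
\begin{equation}\label{law}
m(t)=\delta-\Gamma\int_0^tm^2\,ds+O(C_*A^{7/6}).
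\end{equation}

If $\delta<0$, this means that
\begin{equation}\label{grow}
m=-A\big(1+O(C_*A^{1/6})\big),\qquad \dot A=\Gamma A^2\big(1+O(C_*A^{1/6})\big).
\end{equation}
Hence $\int_0^tA^{4/3}ds\lesssim A^{1/3}$. If $\delta>0$, then $\int_0^tA^{4/3}ds\lesssim\delta^{4/3-9/8}=\delta^{5/24}$. In both cases
\[
\nm w_{L^2Z}^2\lesssim C_*^2A^{5/24}.
\]
We apply Proposition~\ref{disp}(a) to \eqref{duh} and use \eqref{nl}. After absorbing $B$ and $G_2$, we obtain
\[
\nm w_{L^\infty H^2}\lesssim A^{1/2},\qquad\text{and then}\quad \nm{G_2}_{L^1H^2}\lesssim C_*^2A^{17/24}.
\]
Also $\nm{G_1}_{L^2X_+}+\nm{B(w)}_{L^2X_-\cap L^\infty Z}\lesssim C_*^2A^{7/6}$. By Lemma~\ref{free}(b),
\[
\nm{\mathcal E}_{L^2X_-\cap L^\infty Z}\lesssim|m(0)|+\nm{\tilde m'}_{L^1}\lesssim A .
\]
Thus the function $h$ in \eqref{eta} satisfies $\nm h_{L^2X_-\cap L^\infty Z}\lesssim A^{2/3}+C_*^2A^{17/24}\lesssim A^{2/3}$. Proposition~\ref{disp}(b) gives $\nm\eta_{L^2X_-}\lesssim A^{2/3}$. Part (a), applied to \eqref{eta}, then gives the same bound for $\nm\eta_{L^\infty Z}$. Since $|m|\lesssim A$ and $\Xi\in Z$, we have improved \eqref{bootA} and the bound in $H^2$.

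For $\delta<0$, the interval therefore ends at the time $T$ when $A=A_*$. Integrating \eqref{grow} gives the formula for $T$. Moreover $m(T)\le-A_*/2$, so $\nm{w(T)}_{L^2}\gtrsim A_*$. This proves (a).

For $\delta>0$, put $a(t)=\delta/(1+\Gamma\delta t)$, $y=2\delta-A-a$, and $e=m-(2\delta-A)$. By \eqref{law}, $|e|\le e_0:=CC_*\delta^{7/6}$. We have
\[
y(0)=0,\qquad \dot y=-\Gamma(y+e)(2a+y+e),\qquad a\gtrsim\delta^{9/8}\gg e_0 .
\]
Thus $y\dot y<0$ whenever $e_0<|y|\le2e_0$, and so $|y|\le e_0$. It follows that $A\le2\delta$ and $|m-a|\le2e_0$. The interval reaches $\delta^{-9/8}$, which proves (b).
\end{proof}

\subsection{Closing the estimates: all times}

\begin{proof}[Proof of Theorem~\ref{thB}]
With $a(t)$ as above, put
\[
\omega=a+\ve(1+t)^{-5/4},\qquad \tilde\omega=\delta^{1/2}a+\ve(1+t)^{-5/4},\qquad \omega_3=\omega,\qquad \omega_1=\delta^{1/20}\br t^{-9/20}.
\]
The weights $\omega$ and $\tilde\omega$ are admissible. We have $\nm\omega_{L^2}\lesssim\delta^{1/2}$, $\omega\lesssim\delta^{2/3}$, and $\omega\lesssim\delta^{1/20}\br t^{-19/20}$. In particular, $\br\cdot^{-n/2}*\omega\lesssim\omega_n$. Choose $C_*$ large and then $\ve_0$ small. Assume that on $[0,T]$
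\begin{equation}\label{bootB}
\nm w_{X_-}\le C_*\omega,\qquad \nm w_Z\le C_*\omega_n,\qquad |m-a|\le\delta^{1/4}a,\qquad \nm w_{H^2}\le\delta^{1/3}.
\end{equation}

We have $\nm{G_2}_{H^2}\lesssim\nm w_Z^p\nm w_{H^2}$, with $p=2$ for $n=3$ and $p=6$ for $n=1$. In both cases $\int\nm w_Z^p\,dt$ is small. So \eqref{duh} and Proposition~\ref{disp}(a) give $\nm w_{H^2}\lesssim C_*\delta^{1/2}$.

We claim that
\begin{equation}\label{err}
|\tilde m'|+\nm{B(w)}_Z+\nm{G_1}_Y+\nm{G_2}_Y\le\tilde\omega .
\end{equation}
For $n=3$, the left-hand side is $O(C_*^3\delta^{2/3}\omega)$ by \eqref{nl}. For $n=1$ we have $B=0$, and $\tilde m'$ and $G_1$ are $O(C_*^2\omega^2)$. To bound $G_2=iF(w)$, note that \eqref{weq} gives
\[
\frac d{dt}\nm{\br xw}_{L^2}\lesssim\nm w_{H^2}+\nm w_Z^6\nm{\br xw}_{L^2},\qquad\text{so}\quad \nm{\br xw}_{L^2}\lesssim C_*\delta^{1/2}\br t .
\]
Placing the weight on an undifferentiated factor, we find
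\[
\nm{G_2}_Y\lesssim\big(\nm{\br xw}_{L^2}+\nm w_{H^2}\big)\nm w_{H^2}\nm w_Z^5\lesssim C_*^7\delta^{5/4}\br t^{-5/4}.
\]
Since $\delta\lesssim\ve$, this proves \eqref{err}.

By \eqref{err}, \eqref{conv}, and Lemma~\ref{free}, the function $h$ in \eqref{eta} satisfies $\nm{h(t)}_{X_-}\lesssim\tilde\omega$. Proposition~\ref{disp}(b) gives
\[
\nm{\eta(t)}_{X_-}\lesssim\tilde\omega(t),\qquad \nm{w(t)}_{X_-}\lesssim\omega(t).
\]
Then \eqref{duh} and Lemma~\ref{free}(a) give $\nm w_Z\lesssim\omega_n$.

It remains to improve the bound on $y=m-a$. By \eqref{ode}, $\dot m=-\Gamma m^2+e$ with
\[
|e|\lesssim\delta^{1/2}a^2+\ve a\br t^{-5/4}+\ve^2\br t^{-5/2},\qquad \frac d{dt}\frac y{a^2}=\frac{e-\Gamma y^2}{a^2}.
\]
We integrate, using $1/a=1/\delta+\Gamma t$, $y(0)=O(\ve^2)$, and $y^2\le\delta^{1/2}a^2$. The result is
\[
|y|/a\lesssim\delta^{1/2}+\ve+\ve^2/\delta\lesssim\delta^{1/3}.
\]
All the bounds in \eqref{bootB} are improved, so they hold for all $t\ge0$.

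The sources in \eqref{duh} belong to $L^2X_++L^1H^2$, and $B(w)\to0$ in $H^2$. Hence $w(t)=S_b(t,0)w_++o(1)$ in $H^2$ for some $w_+$. Note that
\[
e^{i\theta(t)K}S_b(t,0)=e^{i\theta(0)K}e^{-it(H-\mu K)}.
\]
This gives the scattering statement; for $n=1$ we also use the completeness of the wave operators of $-\partial_x^2+V$. Letting $t\to\infty$ in \eqref{pow} shows that $Q(\Psi_+)=\delta$.

For the remaining limits, we first check that the left-hand side of \eqref{err} is $o(1/t)$. This is clear except for $G_2$ when $n=3$. Given $\epsilon>0$, approximate $w_+$ in $H^2$ by a Schwartz function. This gives $w=w'+w''$ with $\nm{w'}_{H^2}\lesssim1$, $\nm{w'}_Z\le C_\epsilon t^{-3/2}$, and, for large $t$,
\[
\nm{w''}_{H^2}\le\epsilon,\qquad \nm{w''}_Z\lesssim1/t .
\]
All terms of $G_2$ have degree at least three, so $\nm{G_2}_Y\lesssim C_\epsilon t^{-3/2}+\epsilon^2/t$, as required.

Thus $\nm{h(t)}_{X_-}\le\epsilon(1+t)^{-1}+C_\epsilon(1+t)^{-5/4}$ for every $\epsilon>0$. By Proposition~\ref{disp}(b), $\nm\eta_{X_-}=o(1/t)$. Now \eqref{ode} gives $(1/m)'\to\Gamma$, and \eqref{mod} gives $tb\to\beta/\Gamma$. This completes the proof.
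\end{proof}

\appendix
\section{Appendix: Construction of the examples}

Here we prove Theorem~\ref{thC}. The soliton is a stable scalar ground state, weakly coupled to its harmonic. The coupling removes the nonzero real eigenvalues and the resonances of the scalar problem by the Fermi golden rule. This is the mechanism found for embedded eigenvalues of positive energy in \cite{CPV}.

For the nonlinearity \eqref{ex}, the operator $\bL$ is real and symmetric. Let $z$ be real, and let $W$ be a $z$-outgoing solution of $\Sigma\bL W=zW$. Integrating $\Im\big(\bar W\cdot(\bL-z\Sigma)W\big)=0$ over large balls gives
\begin{equation}\label{flux}
\sum_{\zeta_j\in\R}d_j\zeta_j|c_j|^2=0,\qquad (d_1,\dots,d_4)=(1,d,1,d).
\end{equation}
This is the conservation of the Krein current. As in \cite[Section 4.1]{CPS}, we use it to show that outgoing solutions decay.

\subsection{The scalar problem}

Let $\varphi$ be the ground state of $-\Delta\varphi+\mu\varphi=f(\varphi^2)\varphi$. We write $L^0_\pm$ and $\bL^0$ for its linearized operators. The last one acts on pairs $U=(U_+,U_-)$, which correspond to $(W_1,W_3)$.

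\begin{lemma}\label{scalar}
For $f=f_0$ there is $\mu>0$ with the following properties.
\begin{enumerate}
\item[(a)] $L_+^0$ is invertible on radial functions. For some $c_0\in(0,\mu)$, one has $\br{\bL^0U,U}\ge c_0\nm U_{L^2}^2$ whenever $U_\pm\perp\varphi$.
\item[(b)] The Fourier transform of $\varphi^N$ has a simple zero at some $|\xi|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{W}, the coercivity in (a) holds if $L_+^0$ is invertible on radial functions, has exactly one negative eigenvalue, and $\partial_\mu\nm\varphi_{L^2}^2>0$. Let $\mu_*=(N+1)/(N+2)^2$.

For $n=1$ and $0<\mu<\mu_*$, integration of the equation gives
\[
\varphi^N=\frac{(N+2)\mu\cosh\alpha}{\cosh\alpha+\cosh(N\sqrt\mu\,x)},\qquad \tanh^2\alpha=\mu/\mu_* .
\]
The odd function $\varphi'$ spans the kernel of $L_+^0$ and has one zero. Also $\nm\varphi_{L^2}\to\infty$ as $\mu\to\mu_*$, so (a) holds for some $\mu$. The Fourier transform of $\varphi^N$ is a multiple of $\sin(\alpha\xi/(N\sqrt\mu))/\sinh(\pi\xi/(N\sqrt\mu))$, which gives (b).

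For $n=3$, $N=2$, the ground state is positive, decreasing, and nondegenerate, with Morse index one \cite{KOPV}. As $\mu\to\mu_*=3/16$, its mass is increasing, and $\varphi-\varphi_*(r-R_\mu)\to0$ uniformly \cite{LR}. Here $R_\mu\to\infty$, and $\varphi_*$ is the kink joining $\sqrt3/2$ to $0$. Where $\varphi^2\le\mu/2$, we have $\Delta\varphi\ge\mu\varphi/2$, so $\varphi\lesssim e^{-\sqrt{\mu/2}(r-R_\mu)}$ for $r\ge R_\mu$. Hence $\varphi^2(R_\mu x)\to\frac34 1_{|x|<1}$ in $L^1(\br x\,dx)$. The Fourier transforms converge in $C^1$, and the limit has simple zeros.
\end{proof}

Both properties persist for $f=f_0+\tau p$, where $p=O(s^{N/2})$ is a polynomial and $\tau$ is small. We may take $c_0$ independent of $\tau$.

For $z>0$, let $E(z)$ be the space of $z$-outgoing solutions of $\Sigma\bL^0U=zU$. If $U\in E(z)\cap L^2$ is nonzero, then $U\perp(\varphi,\varphi)$. Subtracting a multiple of $(\varphi,-\varphi)$ changes neither $\br{\bL^0U,U}$ nor $\br{\Sigma U,U}$. Therefore Lemma~\ref{scalar}(a) gives
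\begin{equation}\label{krein}
z\br{\Sigma U,U}=\br{\bL^0U,U}>0,\qquad z\ge c_0 .
\end{equation}

\begin{lemma}\label{simple}
The space $E(z)$ is nonzero for at most countably many $z>0$. One can choose $p$ so that $\dim E(z)\le1$ for all $z>0$ and all small $\tau\ne0$.
\end{lemma}

\begin{proof}
For $z\ne\mu$ we have $E(z)\subset L^2$; if $z>\mu$, this follows from \eqref{flux}. Eigenfunctions with different $z$ are orthogonal for the form $\br{\bL^0\cdot,\cdot}$, which is continuous on $H^1$ and positive on them. This proves countability.

Put $\alpha_\pm=\sqrt{\mu\mp z}$. On $r>0$ there is a unique \emph{fast} solution
\[
U^f=r^{-(n-1)/2}e^{-\alpha_-r}\big((0,1)+o(1)\big).
\]
For $z>\mu$, the elements of $E(z)$ are multiples of it. For $z\le\mu$, the solutions which are outgoing at infinity form a plane. Its elements other than multiples of $U^f$ have the form $c\,r^{-(n-1)/2}e^{-\alpha_+r}((1,0)+o(1))$, $c\ne0$. These standard asymptotics can be differentiated. The fast solution, this plane, and the plane of solutions regular at the origin depend continuously on $(z,\tau)$.

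Call $z\in[c_0,\mu]$ \emph{double} if the two planes coincide. Suppose that $\tau_j\to0$, $z_j\to z$, and $z_j$ is double for $\tau=\tau_j$. Then $z$ is double for $\tau=0$. For $U\in E(z)$, Green's identity gives
\begin{equation}\label{green}
\br{(\bL^0_{\tau_j}-\bL^0_0)U_j^f,U}=(z_j-z)\br{\Sigma U^f_j,U}.
\end{equation}
With $U=U^f$, \eqref{krein} shows that $z_j-z=O(\tau_j)$. The case $\tau_j=0$ proves that there are finitely many double points for $\tau=0$. Now take a real $U=U^s\ne0$ in $E(z)$ with $\br{\Sigma U^f,U^s}=0$. It is not a multiple of $U^f$. If $\tau_j\ne0$, dividing \eqref{green} by $\tau_j$ yields $\br{\partial_\tau\bL^0U^f,U^s}=0$. It thus suffices to show that, at each double point, this linear functional of $p$ is not identically zero.

Put
\[
\cX=(U^f_++U^f_-)(U^s_++U^s_-),\qquad \cY=(U^f_+-U^f_-)(U^s_+-U^s_-),\qquad h=p(\varphi^2).
\]
Since $\partial_\tau\varphi=(L_+^0)^{-1}(h\varphi)$, we find
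\[
-2\br{\partial_\tau\bL^0U^f,U^s}=\int\Big(h(\cX+\cY)+\frac{\varphi}{\varphi_r}h_r\cX+h\varphi\,(L^0_+)^{-1}(a_+\cX+a_-\cY)\Big)dx,
\]
where $a_-=2\varphi f_0'(\varphi^2)$ and $a_+=3a_-+4\varphi^3f_0''(\varphi^2)$. Suppose that this vanishes for all $p$. By approximation in $C^1$ and since $\varphi_r<0$, it vanishes for all $h\in C_0^\infty(0,\infty)$. Hence
\[
\cX+\cY-r^{1-n}\partial_r\Big(r^{n-1}\frac\varphi{\varphi_r}\cX\Big)=-\varphi\,(L^0_+)^{-1}(a_+\cX+a_-\cY).
\]
As $r\to\infty$, we have $\cX\sim-\cY\sim c\,r^{1-n}e^{-\alpha r}$ with $c\ne0$ and $0<\alpha=\alpha_++\alpha_-<2\sqrt\mu$. Also $\varphi_r/\varphi\to-\sqrt\mu$ and $\partial_r(\varphi/\varphi_r)\to0$. So the left-hand side is asymptotic to $-\alpha\cX/\sqrt\mu$. The right-hand side is $O(e^{-2\sqrt\mu\,r})$, because $a_\pm=O(\varphi)$. This is a contradiction.
\end{proof}

We now fix $\mu$ and $f$ so that the conclusions of both lemmas hold.

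\subsection{Existence and isolation}

For $\Phi=(u,\kappa y/d)$ and $\nu=\kappa^2/d$, the stationary equations are
\begin{equation}\label{stat}
-\Delta u+\mu u-f(u^2)u=\nu u^{N-1}\big(y-\tfrac N2gy^2\big),\qquad (-\Delta+gu^N-k^2)y=u^N/N .
\end{equation}
Let $\cT=-\Delta+g\varphi^N$, and let $e_k$ be the radial solution of $\cT e_k=k^2e_k$ with $e_k(0)=1$. For small $c>0$, the map
\[
\cT-k^2:\ e^{-c\br x}H^2\to e^{-c\br x}L^2
\]
is injective, and its range is the annihilator of $e_k$. This follows by variation of constants from infinity.

By Lemma~\ref{scalar}(b), for small $g$ the function $\br{\varphi^N,e_k}$ has a simple zero $k_0>0$. The solution $y_0$ of $(\cT-k_0^2)y_0=\varphi^N/N$ stays bounded as $g\to0$. We fix $g>0$ so that $Ng\nm{y_0}_{L^\infty}\le1$. The identity
\[
\br{\varphi^N,e_k}=N(k^2-k_0^2)\br{y_0,e_k}
\]
shows that $\br{y_0,e_{k_0}}\ne0$. At $\nu=0$, the derivative of \eqref{stat} with respect to $(u,y,k^2)$ is therefore triangular and invertible in the weighted spaces. The implicit function theorem gives a $C^1$ solution $(u,y,k^2)$, depending on $(\mu,\nu)$, near $(\varphi,y_0,k_0^2)$. This is an embedded soliton for $q=N\mu+dk^2$.

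Choose $d_0\le1/2$ so that $d_0k_0^2<c_0$ and $d_0|\partial_\mu k^2|<N$ at $\nu=0$. Let $(h,\beta)$ be as in Assumption~\ref{ass}(iii). Then $h\in e^{-c\br x}H^2$, again by variation of constants. It solves the linearization of \eqref{stat} in which $\mu$ varies by $\beta$ and $k^2$ varies by $-N\beta/d$. By invertibility, $-N\beta/d=\beta\,\partial_\mu k^2$. For small $\kappa$ this forces $\beta=0$, and then $h=0$. So (iii) holds.

\subsection{Spectral stability}

For nonzero $U\in E(z)$ put
\[
s_U=\varphi^{N-1}\big(U_+-\tfrac N2gy_0(U_++U_-)\big).
\]
If $s_U=0$, the choice of $g$ gives $|U_+|\le|U_-|$ pointwise. Then $U\in L^2$ and $\br{\Sigma U,U}\le0$, contrary to \eqref{krein}. So $s_U\ne0$. The function $\zeta\mapsto\br{s_U,e_\zeta}$ is real-analytic on $(0,\infty)$. It is not identically zero, since the spectrum of $\cT$ is purely absolutely continuous. By Lemma~\ref{simple}, for all but countably many $d\in(0,d_0)$ we have
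\begin{equation}\label{fgr}
\br{s_U,e_\zeta}\ne0,\qquad \zeta^2=k_0^2+z/d,\qquad\text{for all }z>0\text{ and }0\ne U\in E(z).
\end{equation}
Fix such a $d$.

Suppose that \eqref{A} has solutions $(z,W)$, with $\nm W_{X_-}=1$, along a sequence $\kappa\to0$. The kernels $\cK$ converge in $L^1$ to the kernel for $\kappa=0$, $\Phi=(\varphi,0)$, $k=k_0$. We use Lemma~\ref{fixed}, the Riemann--Lebesgue lemma, and compactness. Along a subsequence, $z\to z^0$ and $W\to W^0\ne0$ in $X_-$, where $W^0$ solves the decoupled problem \eqref{A}.

The operator $\cT$ has no eigenvalues and no nonzero outgoing solutions, even at the threshold, since $g\varphi^N\ge0$ is not identically zero. Hence $W^0_2=W^0_4=0$. The pair $U^0=(W_1^0,W_3^0)$ is nonzero and satisfies $U^0_\pm\perp\varphi$. If $U^0\in L^2$, then $\br{\bL^0U^0,U^0}=z^0\br{\Sigma U^0,U^0}$, so $z^0$ is real and $|z^0|\ge c_0$. If $U^0\notin L^2$, then $z^0$ is real and $|z^0|\ge\mu$. By the symmetry $z\mapsto-\bar z$, we may assume that
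\[
z^0\ge c_0>dk_0^2 .
\]

\emph{Case 1: $\Im z>0$ along a subsequence.} Then $W\in H^2$ and $\br{\bL W,W}=z\br{\Sigma W,W}$. Both forms are real, so both vanish. The equation for $W_4$ reads
\[
\big(d(-\Delta+gu^N-k^2)+z\big)W_4=O(\kappa)\nm W_{L^2}\quad\text{in }L^2 .
\]
Since $z^0>dk_0^2$, it gives $\nm{W_4}_{L^2}\lesssim\kappa\nm W_{L^2}$. Also, $\bP W=0$ implies that $\br{W_1,\varphi}$ and $\br{W_3,\varphi}$ are $o(1)\nm W_{L^2}$. Choose $\gamma\in(dk_0^2,c_0)$. By Lemma~\ref{scalar}(a),
\[
0=\br{(\bL+\gamma\Sigma)W,W}\ge(c_0-\gamma)\big(\nm{W_1}_{L^2}^2+\nm{W_3}_{L^2}^2\big)+(\gamma-dk_0^2)\nm{W_2}_{L^2}^2-o(1)\nm W_{L^2}^2 .
\]
This is impossible for small $\kappa$.

\emph{Case 2: $z$ is real along a subsequence.} After adding a bounded multiple of $\Theta$, we may assume that $\Sigma\bL W=zW$. The new limit $U$ is a nonzero element of $E(z^0)$. The numbers $\zeta_3$ and $\zeta_4$ are not real, $\zeta_2>0$, and $\zeta_1\ge0$ whenever it is real. By \eqref{flux}, $c_2=0$, so $W_2$ decays exponentially. It satisfies
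\[
d(-\Delta+gu^N-\zeta_2^2)W_2=\kappa u^{N-1}\big(W_1-\tfrac N2gy(W_1+W_3)\big).
\]
We pair this with the regular solution of the homogeneous equation, divide by $\kappa$, and let $\kappa\to0$. The result is $\br{s_U,e_\zeta}=0$ with $\zeta^2=k_0^2+z^0/d$, which contradicts \eqref{fgr}.

Thus \eqref{A} has only the zero solution for small $\kappa$. This proves (i) and (ii) and completes the proof of Theorem~\ref{thC}.\qed

\end{document}
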